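\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\mean}[1]{{\left\langle{#1}\right\rangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Spectral characterization of regularity\\ for measurable densities and conductivities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that one can hear the regularity of a bounded measurable medium. On a closed manifold of dimension $n\geq 2$, the eigenvalues of $-\Delta u=\lambda\rho u$ determine the $L^2$ modulus of continuity of the density $\rho$, up to constants and an explicit error. Besov regularity of $\rho$ turns out to be equivalent to a power remainder in a smoothed Weyl law. For the operator $-\nabla\cdot\gamma\nabla$ on the torus we bound the modulus of $\gamma$ in terms of the spectrum, with two-sided estimates in dimensions two and three. The only assumption is uniform ellipticity. It follows that isospectral sets of measurable coefficients are compact in $L^p$, and that a fractal interface forces a remainder of the order predicted by the Weyl--Berry conjecture, for densities if $n\geq2$ and for conductivities if $n\geq 3$.
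\end{abstract}

\section{Introduction}
Let $M$ be a closed, connected, smooth Riemannian manifold of dimension $n\geq 2$ and let $K>1$. We write $\mathcal{M}_K(M)$ for the set of measurable functions on $M$ with values in $[K^{-1},K]$. An element of this set can act as a mass density,
\begin{equation}\label{eqDensity}
-\Delta u=\lambda\rho u,
\end{equation}
or as an isotropic conductivity,
\begin{equation}\label{eqConductivity}
-\nabla\cdot(\gamma\nabla u)=\lambda u.
\end{equation}
Both equations are understood weakly in $H^1(M)$, and both have eigenvalues $0=\lambda_0<\lambda_1\leq\lambda_2\leq\cdots$. Let $N(\lambda):=\#\{j\geq 1:\lambda_j\leq\lambda\}$. Birman and Solomyak proved in \cite{BS} that Weyl's law needs no smoothness of the coefficients (see also \cite{BNR}). That is,
\begin{equation}\label{eqWeyl}
N(\lambda)\sim W(\lambda):=\frac{|B^n|}{(2\pi)^n}\,\lambda^{n/2}\int_M\rho^{n/2}\qquad\text{as }\lambda\to\infty,
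\end{equation}
where $|B^n|$ is the volume of the unit ball, and $\rho$ is replaced by $1/\gamma$ in the case of \eqref{eqConductivity}. Estimates for $N-W$ are obtained by assuming some regularity of the coefficient. The inverse problem, a version of Kac's question, asks whether that regularity can be read from the spectrum.

For a bounded potential the answer is known. Smith and Zworski \cite{SZ}, and Smith \cite{Smith} on manifolds, showed that the heat trace of $-\Delta+V$ has an expansion of a given finite order exactly when $V$ lies in the corresponding Sobolev space. Their proofs use that the higher terms of the Duhamel series in $V$ are of lower order. For the coefficients in \eqref{eqDensity} and \eqref{eqConductivity} all these terms have the same order. The compactness theorems for isospectral sets in \cite{Bruning,Donnelly,OPS} do not apply either, because they rest on heat invariants, which a measurable coefficient need not have. On surfaces, Park, Pfeffer and Sheffield \cite{PPS} extended the Brownian loop form of the Polyakov--Alvarez formula to Lipschitz conformal factors. There the regularity is a hypothesis.

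The case of a two-phase medium is the Weyl--Berry problem for interfaces. Berry \cite{Berry} conjectured that a fractal boundary of dimension $d$ produces a remainder of order $\lambda^{d/2}$. Upper bounds in terms of the Minkowski dimension are proved in \cite{Lapidus}, and weighted problems are treated in \cite{FL}. Lower bounds are delicate already for a Dirichlet boundary (see \cite{BC,MV}), where one can use that the heat kernel is smaller than the free one. An interface offers no such comparison, and different scales could in principle cancel.

In this paper we show that the regularity of the coefficient is audible, for every value of $K$. To our knowledge these are the first converse estimates in dimension $n\geq2$ for leading coefficients which are merely measurable. We measure regularity as follows.

\begin{definition}
Let $(\mu_j,\varphi_j)_{j\geq0}$ be the eigenvalues and orthonormal eigenfunctions of $-\Delta$. The {\em $L^2$ modulus of continuity} of $f\in L^2(M)$ is given by
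$$\omega(f,\ell)^2:=\sum_j\min\{1,\ell^2\mu_j\}\,|\langle f,\varphi_j\rangle|^2\qquad\text{for }\ell>0.$$
\end{definition}

On the torus $\T^n:=\R^n/(2\pi\Z)^n$ this is comparable to $\sup_{|y|\leq\ell}\norm{f-f(\cdot+y)}_{L^2}$. On any $M$, the condition $\omega(f,\ell)=O(\ell^s)$ describes the Besov space $B^s_{2,\infty}$ if $0<s<1$, and $H^1$ if $s=1$.

Our main result says that the modulus of a density is essentially a spectral invariant.

\begin{theorem}\label{theoMain}
Let $\rho_1,\rho_2\in\mathcal{M}_K(M)$ have the same spectrum in \eqref{eqDensity}. Then
$$\omega(\rho_1,\ell)^2\leq C\left(\omega(\rho_2,\ell)^2+e_n(\ell)\right)\qquad\text{for }0<\ell\leq1,$$
where $C$ depends only on $M$ and $K$, and
$$e_3(\ell)=\ell,\qquad e_4(\ell)=\ell^2\log(2/\ell),\qquad e_n(\ell)=\ell^2\quad\text{for }n=2\text{ and }n\geq5.$$
\end{theorem}

Thus, membership in $B^s_{2,\infty}$ is audible for all $s<1$ if $n\neq3$, and for $s\leq1/2$ if $n=3$. Membership in $H^1$ is audible if $n=2$ or $n\geq5$. For a two-phase density on $\T^n$ one can hear whether the inclusion has finite perimeter, since this amounts to $\omega(\rho,\ell)^2=O(\ell)$.

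To say where the regularity is found in the spectrum, we fix $m:=n+2$ and define the smoothed Weyl remainder
\begin{equation}\label{eqRemainder}
R_\rho(a):=\frac{(4\pi a)^{n/2}\,\Gamma(m)}{\Gamma(m-n/2)}\sum_{j\geq0}\frac1{(1+a\lambda_j)^{m}}-\int_M\rho^{n/2}.
\end{equation}
We also set $\epsilon_2:=1$ and $\epsilon_n:=-1$ for $n\geq3$.

\begin{theorem}\label{theoBesov}
Let $\rho\in\mathcal{M}_K(M)$ and $0<s<1$. If $n=3$, assume that $s<1/2$. The following are equivalent:
\begin{enumerate}[i)]
\item $\omega(\rho,\ell)=O(\ell^s)$ as $\ell\to0$, that is, $\rho\in B^s_{2,\infty}$;
\item $R_\rho(a)=O(a^s)$ as $a\to0$;
\item $(\epsilon_nR_\rho(a))_+=O(a^s)$ as $a\to0$.
\end{enumerate}
The same is true with $o$ in place of $O$.
\end{theorem}

In dimension three the equivalence fails for every $s>1/2$, see Remark \ref{remThree}.

Conductivities need a different argument, which we carry out on the torus. We put $r:=\max\{1,\frac{n-1}2\}$ and define the spectral invariant
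\begin{equation}\label{eqE}
E_\gamma(z):=\int_1^\infty\bigl(W(\lambda)-N(\lambda)\bigr)\frac{r\,z^r}{\lambda^{r+1}(\lambda^r+z^r)}\,d\lambda.
\end{equation}

\begin{theorem}\label{theoConductivity}
There is a constant $C=C(n,K)$ such that the following holds for every $\gamma\in\mathcal{M}_K(\T^n)$ and $0<\ell\leq1$.
\begin{enumerate}[i)]
\item If $n\geq3$, then $\omega(\gamma,\ell)^2\leq C\ell\left(C+E_\gamma(\ell^{-2})\right)$.
\item If $n\in\{2,3\}$, then
$$\frac1C\int_\ell^1\frac{\omega(\gamma,t)^2}{t^{n-1}}\,dt-C\leq E_\gamma(\ell^{-2})\leq C\int_\ell^1\frac{\omega(\gamma,t)^2}{t^{n-1}}\,dt+C.$$
\end{enumerate}
\end{theorem}

For instance, a conductivity on $\T^3$ lies in $B^s_{2,\infty}$, with $0<s<1/2$, if and only if $E_\gamma(z)=O(z^{1/2-s})$. It lies in $H^{1/2}$ if and only if $E_\gamma$ is bounded.

We draw two consequences. The first one concerns isospectral sets.

\begin{corollary}\label{coroCompact}
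The set of densities in $\mathcal{M}_K(M)$ with a given spectrum is compact in $L^p$ for $1\leq p<\infty$. So is the set of conductivities in $\mathcal{M}_K(\T^n)$ with a given spectrum.
\end{corollary}

The second one is the Weyl--Berry lower bound for interfaces, together with its sign. No self-similarity is required.

\begin{corollary}\label{coroBerry}
Consider either \eqref{eqDensity} on $M$, or \eqref{eqConductivity} on $\T^n$ with $n\geq3$. Assume that the coefficient takes one positive value on a measurable set $\Omega$ and a different one on its complement. If $n-1<d<n$ and $\limsup_{\ell\to0}\ell^{d-n}\omega(\mathbf 1_\Omega,\ell)^2>0$, then
$$\limsup_{\lambda\to\infty}\ \epsilon_n\,\frac{N(\lambda)-W(\lambda)}{\lambda^{d/2}}>0.$$
\end{corollary}

On the torus $\omega(\mathbf 1_\Omega,\ell)^2$ is comparable to $\sup_{|y|\leq\ell}|\Omega\triangle(\Omega+y)|$. So the hypothesis is a version of positive upper Minkowski content which ignores null sets.

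To show Theorems \ref{theoMain} and \ref{theoBesov} we start from Lieb's proof of the Cwikel--Lieb--Rozenblum bound \cite{Lieb}, where a trace is written as an integral over Brownian loops and Jensen's inequality is applied on each loop. Here we keep the deficit in Jensen's inequality. We prove that it is comparable to the squared modulus of $\rho$, and that its second derivative with respect to the scale is given by the Weyl remainder. For conductivities there is no such loop formula. We replace it by a two-sided commutator estimate for a regularized determinant, which relies on the trace inequalities of Lieb and Thirring \cite{LT} and Araki \cite{Araki}.

Some questions remain. We do not know whether the errors $e_3$ and $e_4$ in Theorem \ref{theoMain} can be lowered to $\ell^2$, and we say nothing about regularity beyond one derivative. For conductivities we treat only the torus, we prove only one inequality if $n\geq4$, and in the plane we recover only a logarithmic average of the modulus. The latter is enough for compactness but not for Corollary \ref{coroBerry}.

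Section \ref{secBackground} collects the known facts that we use. Densities are studied in Section \ref{secDensities} and conductivities in Section \ref{secConductivities}. These two sections are independent of each other. The corollaries are derived in Section \ref{secFinal}.

\subsection{Notation}
We write $X\lesssim Y$ if $X\leq CY$, and $X\approx Y$ if $X\lesssim Y\lesssim X$. Unless they come from an asymptotic hypothesis on the coefficient or are marked with a subscript, constants depend only on $M$ and $K$. The heat kernel of $M$ is $p_t(x,y)$, the distance is $d(x,y)$ and the scalar curvature is $\Scal$. The Hilbert--Schmidt norm of an operator is $\norm{\cdot}_2$.

\section{Background}\label{secBackground}

\subsection{The heat kernel and the modulus of continuity}
We need the Gaussian bounds (see \cite{LY})
\begin{equation}\label{eqGaussian}
t^{-n/2}e^{-Cd(x,y)^2/t}\lesssim p_t(x,y)\lesssim t^{-n/2}e^{-d(x,y)^2/(Ct)}\qquad\text{for }0<t\leq1,
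\end{equation}
together with $p_t\lesssim1$ for $t\geq1$. We also need the expansion on the diagonal (see \cite{MS}), written so that it holds for all $t>0$:
\begin{equation}\label{eqDiagonal}
p_t(x,x)=(4\pi t)^{-n/2}\left(1+\tfrac t6\Scal(x)+O\bigl(t^2(1+t)^{n/2}\bigr)\right).
\end{equation}

The function $\omega(f,\cdot)$ is nondecreasing, it is bounded by $\norm{f}_{L^2}$ and it tends to zero at the origin. Moreover,
\begin{equation}\label{eqDoubling}
\omega(f,L\ell)\leq L\,\omega(f,\ell)\qquad\text{for }L\geq1,
\end{equation}
and
\begin{equation}\label{eqModulusHeat}
\iint|f(x)-f(y)|^2p_t(x,y)\,dx\,dy=2\sum_j(1-e^{-t\mu_j})|\langle f,\varphi_j\rangle|^2\approx\omega(f,\sqrt t)^2.
\end{equation}
The left-hand side shows that
\begin{equation}\label{eqPowers}
\omega(f^\alpha,\ell)\approx_\alpha\omega(f,\ell)\qquad\text{for }f\in\mathcal{M}_K(M)\text{ and }\alpha\neq0.
\end{equation}

\subsection{Trace inequalities}
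\begin{theorem}[see \cite{LT,Araki}]\label{theoAraki}
Let $X$ and $Y$ be nonnegative bounded operators on a Hilbert space.
\begin{enumerate}[i)]
\item In finite dimension, $\Tr(XY)^k\leq\Tr X^kY^k$ for every integer $k\geq1$.
\item Let $r\geq1$, and let $F$ be continuous and increasing on $[0,\infty)$, with $F(0)=0$ and $x\mapsto F(e^x)$ convex. Then
$$\Tr F\bigl((Y^{1/2}XY^{1/2})^r\bigr)\leq\Tr F\bigl(Y^{r/2}X^rY^{r/2}\bigr).$$
\end{enumerate}
\end{theorem}

From now on
$$F(x):=x-\log(1+x),$$
which satisfies these hypotheses. The map $X\mapsto\Tr F(X)$ is continuous on nonnegative Hilbert--Schmidt operators, and $F'(x)=x/(1+x)$ is operator monotone.

\section{Densities}\label{secDensities}

\subsection{Brownian loops}
For $\tau>0$, let $\nu_\tau$ be the measure on loops $\beta:[0,\tau]\to M$ obtained by integrating the law of the Brownian bridge from $x$ to $x$, with generator $\Delta$, against $p_\tau(x,x)\,dx$. Under $\nu_\tau$, the point $\beta_s$ has density $p_\tau(x,x)$ and the pair $(\beta_s,\beta_{s+u})$ has density $p_u(x,y)p_{\tau-u}(x,y)$.

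Fix a Borel function $\rho\in\mathcal{M}_K(M)$. For a loop of duration $\tau$ we define
$$T(\beta):=\int_0^\tau\rho(\beta_s)\,ds,\qquad V(\beta):=\frac1\tau\int_0^\tau\Bigl(\rho(\beta_s)-\frac{T(\beta)}\tau\Bigr)^2ds.$$
The variance $V$ detects the modulus of continuity.

\begin{lemma}\label{lemVariance}
Let $v(\tau):=\int V\,d\nu_\tau$. Then $v(\tau)\lesssim(1+\tau^{-n/2})\,\omega(\rho,\sqrt\tau)^2$ for all $\tau>0$, and $v(\tau)\gtrsim\tau^{-n/2}\omega(\rho,\sqrt\tau)^2$ for $\tau\leq1$.
\end{lemma}

\begin{proof}
We have $V=\frac1{2\tau^2}\iint(\rho(\beta_s)-\rho(\beta_{s'}))^2\,ds\,ds'$. By the symmetry $u\leftrightarrow\tau-u$ of the two-point density,
$$v(\tau)=\frac1{\tau}\int_0^{\tau/2}\iint(\rho(x)-\rho(y))^2\,p_u(x,y)\,p_{\tau-u}(x,y)\,dx\,dy\,du.$$
In this range $p_{\tau-u}\lesssim1+\tau^{-n/2}$, so the upper bound follows from \eqref{eqModulusHeat}.

If $\tau\leq1$ and $\tau/4\leq u\leq\tau/2$, then \eqref{eqGaussian} gives $p_u\,p_{\tau-u}\gtrsim\tau^{-n/2}p_{c\tau}$ for a small constant $c=c(M)>0$. The lower bound follows from \eqref{eqModulusHeat} and \eqref{eqDoubling}.
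\end{proof}

On the other hand, $T$ detects the spectrum. The next identity is a case of the trace formula in \cite{Lieb}, and we include the proof. Let
$$\Psi(t):=t^me^{-t}.$$

\begin{lemma}\label{lemTrace}
For every $a>0$,
$$\int_0^\infty\!\!\int\Psi(T/a)\,d\nu_\tau\,\frac{d\tau}\tau=\Gamma(m)\sum_{j\geq0}(1+a\lambda_j)^{-m}.$$
\end{lemma}

\begin{proof}
Let $L:=-\Delta+\rho/a$. Write $T^m$ as $m!$ times the integral of $\prod_i\rho(\beta_{s_i})$ over $0<s_1<\dots<s_m<\tau$. Put $u_i:=s_{i+1}-s_i$ for $i<m$ and $u_m:=\tau-s_m+s_1$. By the Feynman--Kac formula,
$$\int e^{-T/a}\prod_i\rho(\beta_{s_i})\,d\nu_\tau=\Tr\bigl(\rho e^{-u_1L}\cdots\rho e^{-u_mL}\bigr).$$
Integrating in $s_1$ with the $u_i$ fixed gives a factor $u_m$. Since the trace is cyclic, this factor may be replaced by $\tau/m$. Therefore
$$\int_0^\infty\!\!\int T^me^{-T/a}\,d\nu_\tau\,\frac{d\tau}\tau=\Gamma(m)\int_{\R_+^m}\Tr\bigl(\rho e^{-u_1L}\cdots\rho e^{-u_mL}\bigr)\,du=\Gamma(m)\Tr(\rho L^{-1})^m.$$
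The last step is justified because the $m$-th Schatten norm of $e^{-uL}$ is at most $C(1+u^{-n/2})^{1/m}e^{-u/(Ka)}$, which is integrable in $u$. The eigenvalues of $\rho L^{-1}$ are $(\lambda_j+1/a)^{-1}$, and the lemma follows.
\end{proof}

\subsection{The deficit in Jensen's inequality}
Given $\Phi\in C^2(0,\infty)$ and a loop of duration $\tau$, consider
$$J_\Phi(\beta):=\frac1\tau\int_0^\tau\Phi\bigl(\tau\rho(\beta_s)\bigr)\,ds-\Phi\bigl(T(\beta)\bigr).$$
Expand $\Phi$ around $T(\beta)$. The linear term has mean zero, and all the points involved lie in $I_\tau:=[\tau/K,K\tau]$. Hence
\begin{equation}\label{eqTaylor}
\tfrac12\tau^2\,V\min_{I_\tau}\Phi''\leq J_\Phi\leq\tfrac12\tau^2\,V\max_{I_\tau}\Phi''.
\end{equation}
Now fix $\Phi$ with $\Phi''(t)=t^{m-2}e^{-t}$, let $\Phi_a(t):=a\Phi(t/a)$ and define
$$D_\rho(a):=\int_0^\infty\!\!\int J_{\Phi_a}\,d\nu_\tau\,\frac{d\tau}\tau.$$

\begin{proposition}\label{propoDeficit}
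The function $D_\rho$ is of class $C^2$. For $0<a\leq1$ it satisfies
\begin{equation}\label{eqDeficit}
D_\rho(a)\approx a^{1-n/2}\omega(\rho,\sqrt a)^2,\qquad a|D_\rho'(a)|+a^2|D_\rho''(a)|\lesssim a^{1-n/2}\omega(\rho,\sqrt a)^2,
\end{equation}
and
\begin{equation}\label{eqODE}
a^{1+n/2}D_\rho''(a)=c_n\left(-R_\rho(a)+b_\rho\,a+O(a^2)\right),
\end{equation}
where $c_n:=(4\pi)^{-n/2}\Gamma(m-\frac n2)$ and $b_\rho:=\frac16(m-\frac n2)\int_M\rho^{n/2-1}\Scal$.
\end{proposition}

\begin{proof}
We have $\Phi_a''(t)=a^{-1}(t/a)^{m-2}e^{-t/a}$. Thus, for $k\in\{0,1,2\}$ and $t\in I_\tau$,
$$\tau^2\left|a^k\partial_a^k\Phi_a''(t)\right|\lesssim a\,(\tau/a)^me^{-\tau/(2Ka)}.$$
Together with \eqref{eqTaylor} and Lemma \ref{lemVariance}, this allows us to differentiate twice under the integral sign. Using \eqref{eqDoubling} as well, for $a\leq1$ we get
\begin{align*}
a^k|D_\rho^{(k)}(a)|
&\lesssim a\,\omega(\rho,\sqrt a)^2\int_0^\infty\Bigl(\frac\tau a\Bigr)^me^{-\tau/(2Ka)}(1+\tau^{-n/2})\Bigl(1+\frac\tau a\Bigr)\frac{d\tau}\tau\\
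&\lesssim a^{1-n/2}\omega(\rho,\sqrt a)^2.
\end{align*}
Since $\Phi_a$ is convex, $J_{\Phi_a}\geq0$ on every loop. For $a/2\leq\tau\leq a$, estimate \eqref{eqTaylor} gives $J_{\Phi_a}\gtrsim aV$. The lower bound for $D_\rho$ now follows from Lemma \ref{lemVariance} and \eqref{eqDoubling}. This proves \eqref{eqDeficit}.

Next, note that $a\,\partial_a^2\Phi_a(t)=\Psi(t/a)$. The two terms of $J_{\Psi(\cdot/a)}$ are separately integrable, so Lemma \ref{lemTrace} gives
\begin{equation}\label{eqSecondDerivative}
aD_\rho''(a)=\int_M\int_0^\infty\Psi\Bigl(\frac{\tau\rho(x)}a\Bigr)p_\tau(x,x)\,\frac{d\tau}\tau\,dx-\Gamma(m)\sum_{j\geq0}(1+a\lambda_j)^{-m}.
\end{equation}
By \eqref{eqDiagonal}, the first term equals $c_na^{-n/2}\bigl(\int\rho^{n/2}+b_\rho a+O(a^2)\bigr)$. By \eqref{eqRemainder}, the second one equals $c_na^{-n/2}\bigl(\int\rho^{n/2}+R_\rho(a)\bigr)$.
\end{proof}

In particular, \eqref{eqDeficit} and \eqref{eqODE} imply that
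\begin{equation}\label{eqDirect}
|R_\rho(a)|\lesssim\omega(\rho,\sqrt a)^2+a\qquad\text{for }0<a\leq1.
\end{equation}
Hence $R_\rho(a)\to0$ as $a\to0$, so both $\int\rho^{n/2}$ and $R_\rho$ are determined by the spectrum. We will also use that
\begin{equation}\label{eqEndpoints}
D_\rho(1)+|D_\rho'(1)|+|b_\rho|\lesssim1,\qquad\text{and}\qquad D_\rho(0+)=0\quad\text{if }n=2.
\end{equation}

\subsection{Proof of Theorems \ref{theoMain} and \ref{theoBesov}}

\begin{proof}[Proof of Theorem \ref{theoMain}]
Let $D:=D_{\rho_1}-D_{\rho_2}$. Since $R_{\rho_1}=R_{\rho_2}$, identity \eqref{eqODE} gives
$$|D''(a)|\lesssim a^{-n/2}\left(|b_{\rho_1}-b_{\rho_2}|+a\right).$$
If $n=2$, then $b_\rho$ does not depend on $\rho$, so $|D''|\lesssim1$. By \eqref{eqEndpoints} we get $|D'|\lesssim1$ and then $|D(a)|\lesssim a$. If $n\geq3$, Taylor's formula at $a=1$ and \eqref{eqEndpoints} give
$$|D(a)|\lesssim1+\int_a^1(t-a)|D''(t)|\,dt\lesssim1+\int_a^1t^{1-n/2}\,dt.$$
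In every case $a^{n/2-1}|D(a)|\lesssim e_n(\sqrt a)$. By \eqref{eqDeficit},
$$\omega(\rho_1,\sqrt a)^2\lesssim a^{n/2-1}\left(D_{\rho_2}(a)+|D(a)|\right)\lesssim\omega(\rho_2,\sqrt a)^2+e_n(\sqrt a).$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoBesov}]
The first statement implies the second by \eqref{eqDirect}, and the second obviously implies the third. Assume the third one. Since $s<1$, identity \eqref{eqODE} gives
$$\left(-\epsilon_nD_\rho''(a)\right)_+=O(a^{s-1-n/2}).$$
Integrating from $a$ to $1$ we obtain $(\epsilon_nD_\rho'(a))_+=O(a^{s-n/2})$.

If $n=2$, we integrate this bound from $0$ to $a$ and use \eqref{eqEndpoints}. If $n\geq3$, we integrate it from $a$ to $1$ and use that $s+1-n/2<0$, which is where the restriction for $n=3$ is needed. In both cases
$$0\leq D_\rho(a)\leq O(a^{s+1-n/2}),$$
and \eqref{eqDeficit} yields $\omega(\rho,\sqrt a)^2=O(a^s)$. Each step remains valid with $o$ in place of $O$.
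\end{proof}

\begin{remark}\label{remThree}
On $\T^3$, let $\rho=\rho_+$ for $0<x_1<\pi$ and $\rho=\rho_-$ for $\pi<x_1<2\pi$, with constants $\rho_+\neq\rho_-$. Then $\omega(\rho,\ell)^2$ has exact order $\ell$, but $R_\rho(a)=O_k(a^k)$ for every $k$.
\end{remark}

\begin{proof}
Only the last claim needs a proof. Let $b$ be the Brownian bridge of unit duration in $\R^3$, and let $\eta_y$ be the fraction of time during which $y+b_1>0$. Put
$$j(t,\eta):=\eta\Psi(t\rho_+)+(1-\eta)\Psi(t\rho_-)-\Psi\bigl(t(\eta\rho_++(1-\eta)\rho_-)\bigr).$$
For $\tau\leq1$, and up to a mass $O(e^{-c/\tau})$, the measure $\nu_\tau$ is carried by loops $x+\sqrt\tau\,b(\cdot/\tau)$ of diameter less than one, where $x$ has density $(4\pi\tau)^{-3/2}$. Such a loop meets at most one of the two interfaces. Writing its signed distance to that interface at time zero as $\sqrt\tau\,y$, we find
$$\int J_{\Psi(\cdot/a)}\,d\nu_\tau=\frac C\tau\int_\R\mathbb{E}\,j(\tau/a,\eta_y)\,dy+O\left(e^{-c/\tau}(\tau/a)^me^{-\tau/(Ka)}\right).$$
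For $\tau\geq1$ this is trivially true. Now $\int_0^\infty\Psi(t\alpha)t^{-2}\,dt$ is linear in $\alpha>0$, so $\int_0^\infty j(t,\eta)t^{-2}\,dt=0$ for every $\eta$. Integrating against $d\tau/\tau$ we get $aD_\rho''(a)=O_k(a^k)$ for every $k$. Since $p_\tau(x,x)=(4\pi\tau)^{-3/2}+O(e^{-c/\tau})$, the claim follows from \eqref{eqSecondDerivative}.
\end{proof}

\section{Conductivities}\label{secConductivities}
In this section $\T^n$ carries the normalized measure, $\mean{f}$ is the mean of $f$ and $\widehat f(\xi)$ are its Fourier coefficients. We work in the space of vector fields $\mathcal{H}:=L^2(\T^n;\C^n)$, on which scalar functions act by multiplication. The fields
$$f_p(x):=\frac p{|p|}\,e^{ip\cdot x},\qquad p\in\Z^n\setminus\{0\},$$
form an orthonormal basis of the gradients, and $|f_p(x)|=1$ at every point.

\subsection{A determinant inequality with remainder}
We start with a quantitative form of the Lieb--Thirring inequality. Remainders which are quadratic in a commutator are familiar from Szeg\H{o}-type theorems, see \cite{LS}.

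\begin{lemma}\label{lemWords}
Let $X$ and $Y$ be Hermitian matrices with $0\leq X\leq\theta$ and $0\leq Y\leq1$. Let $\delta_k:=\Tr X^kY^k-\Tr(XY)^k$. Then $\delta_1=0$, $\delta_2=\frac12\norm{[X,Y]}_2^2$ and
$$0\leq\delta_k\leq k^4\theta^{k-2}\norm{[X,Y]}_2^2\qquad\text{for }k\geq2.$$
\end{lemma}

\begin{proof}
The two identities are direct computations, and $\delta_k\geq0$ by Theorem \ref{theoAraki}. The word $(XY)^k$ becomes $X^kY^k$ after at most $k^2$ exchanges of adjacent letters. Each exchange alters the trace by $\pm\Tr([X,Y]w)$, where $w$ is a word containing each letter $k-1$ times. Since $\delta_k$ is real, only the real parts matter. As $[X,Y]$ is skew-Hermitian,
$$\operatorname{Re}\Tr([X,Y]w)=\tfrac12\Tr\bigl([X,Y](w-w^*)\bigr).$$
The word $w^*$ is $w$ read backwards, so it is reached from $w$ by at most $k^2$ exchanges. Hence $\norm{w-w^*}_2\leq k^2\theta^{k-2}\norm{[X,Y]}_2$, and we conclude by the Cauchy--Schwarz inequality.
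\end{proof}

\begin{proposition}\label{propoDeterminant}
Let $\sigma\in\mathcal{M}_K(\T^n)$ and let $(s_p)$ be nonnegative and square summable. Define $S$ on $\mathcal{H}$ by $Sf_p=s_pf_p$, and $S=0$ on the orthogonal complement of the gradients. Let $Y:=(1+S/K)^{-1}$. Then
$$\Xi(\sigma,S):=\sum_{p\neq0}\mean{F(s_p\sigma)}-\Tr F(S^{1/2}\sigma S^{1/2})\approx\norm{[\sigma,Y]}_2^2,$$
with constants depending only on $K$.
\end{proposition}

\begin{proof}
Both sides are continuous with respect to $S$ in the Hilbert--Schmidt norm and to $\sigma$ in $L^\infty$. So we may assume that $\sigma$ has finitely many level sets $\Omega_i$ and that finitely many $s_p$ are nonzero. The span of the fields $\mathbf 1_{\Omega_i}f_p$ with $s_p\neq0$ has finite dimension, is invariant under $\sigma$ and contains the range of $S$. We restrict all the operators to this space, which changes neither side.

Complete the $f_p$ with $s_p\neq0$ to an orthonormal basis $(g_j)$ of this space, so that $Sg_j=s_jg_j$ and $Yg_j=y_jg_j$, with $s_j=0$ for the added vectors. Since $|f_p|\equiv1$, the sum in $\Xi$ equals $\sum_j\langle F(s_j\sigma)g_j,g_j\rangle$. The linear parts of $F$ cancel, and we get
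$$\Xi(\sigma,S)=\log\det(1+\sigma S)-\sum_j\langle\log(1+s_j\sigma)g_j,g_j\rangle.$$
Let $X:=1-(K\sigma)^{-1}$, so that $0\leq X\leq\theta:=1-K^{-2}$. Then
$$1+\sigma S=(1-X)^{-1}(1-XY)Y^{-1},\qquad1+s_j\sigma=(1-X)^{-1}(1-y_jX)\,y_j^{-1}.$$
The outer factors contribute equally to both terms. Expanding the logarithms of the middle factors, we obtain
$$\Xi(\sigma,S)=\sum_{k\geq1}\frac{\Tr X^kY^k-\Tr(XY)^k}k.$$
By Lemma \ref{lemWords}, all the terms are nonnegative, the term $k=2$ equals $\frac14\norm{[X,Y]}_2^2$, and the sum is at most $C_K\norm{[X,Y]}_2^2$. Finally, $[X,Y]=K^{-1}\sigma^{-1}[\sigma,Y]\sigma^{-1}$.
\end{proof}

From now on we fix $\gamma\in\mathcal{M}_K(\T^n)$ and $z\geq1$, and we write $\sigma:=1/\gamma$. Let $S_z$ be the operator above with $s_p=z/|p|^2$. Since $4r>n$, the operator $S_z^r$ is Hilbert--Schmidt. When $n\in\{2,3\}$, so that $r=1$, we also define
$$\Sigma(z):=\sum_{\xi\neq0}h\bigl(\min\{|\xi|,\sqrt z\}\bigr)|\widehat\sigma(\xi)|^2,\qquad h(L):=\sum_{0<|p|\leq L}|p|^{-2}.$$
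For $L\geq1$ we have $h(L)\approx\log(2L)$ if $n=2$, and $h(L)\approx L$ if $n=3$.

\begin{lemma}\label{lemCommutator}
There is $z_0=z_0(n)$ such that
$$\Xi(\sigma^r,S_z^r)\gtrsim z^{n/2}\omega(\gamma,z^{-1/2})^2\qquad\text{for }z\geq z_0.$$
If $n\in\{2,3\}$, then $\Xi(\sigma,S_z)\lesssim z\,\Sigma(z)$ for $z\geq1$.
\end{lemma}

\begin{proof}
We apply Proposition \ref{propoDeterminant} with $K^r$ in place of $K$. The operator $1-Y$ is the Fourier multiplier with matrix symbol
$$y(p)=\chi(|p|)\,\frac{p\otimes p}{|p|^2},\qquad\chi(t):=\frac{z^r}{(Kt^2)^r+z^r},\qquad y(0)=0.$$
Therefore
$$\Xi(\sigma^r,S_z^r)\approx\sum_{\xi\neq0}|\widehat{\sigma^r}(\xi)|^2q(\xi),\qquad q(\xi):=\sum_{p\in\Z^n}\norm{y(p+\xi)-y(p)}_2^2.$$

If $z\geq z_0$, there are $\gtrsim z^{n/2}$ lattice points with $\sqrt z\leq|p|\leq2\sqrt z$ and $p\cdot\xi\geq|p||\xi|/2$. They satisfy $|p+\xi|\geq|p|+|\xi|/2$. The function $\chi$ is decreasing, with $-\chi'\gtrsim z^{-1/2}$ on $[\sqrt z,3\sqrt z]$. So at these points
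$$\norm{y(p+\xi)-y(p)}_2\geq\chi(|p|)-\chi(|p+\xi|)\gtrsim\min\{1,|\xi|/\sqrt z\}.$$
Thus $q(\xi)\gtrsim z^{n/2}\min\{1,|\xi|^2/z\}$, and the first claim follows by \eqref{eqPowers}.

Let now $n\in\{2,3\}$. We must show that $q(\xi)\lesssim z\,h(\min\{|\xi|,\sqrt z\})$. We always have $q(\xi)\lesssim\sum_{p\neq0}\chi(|p|)^2\lesssim z^{n/2}$, which is enough unless $n=3$ and $|\xi|<\sqrt z$. In that case, the points with $|p|<2|\xi|$ contribute $O(|\xi|^3)$. Since $|\nabla y(p)|\lesssim\chi(|p|)/|p|$, the other points contribute
$$\lesssim|\xi|^2\sum_{p\neq0}\chi(|p|/2)^2|p|^{-2}\lesssim|\xi|^2\sqrt z.$$
Both quantities are $\lesssim z|\xi|$.
\end{proof}

\subsection{Comparison with the conductivity operator}
Let $G$ be the inverse of $-\Delta$ on the functions of mean zero. Let $U:=-i\nabla G^{1/2}$, which is the isometry sending $e^{ip\cdot x}$ to $f_p$, and let $Q:=1-UU^*$. The inverse of $-\nabla\cdot\gamma\nabla$ on the functions of mean zero is
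$$A:=G^{1/2}(U^*\gamma U)^{-1}G^{1/2},$$
and its eigenvalues are $1/\lambda_j$ for $j\geq1$. We compare it with
$$B:=G^{1/2}U^*\sigma UG^{1/2},\qquad\text{which satisfies}\qquad U(zB)U^*=S_z^{1/2}\sigma S_z^{1/2}.$$
The Schur complement formula for the inverse of $\sigma$ reads
$$(U^*\gamma U)^{-1}=U^*\sigma U-U^*\sigma Q(Q\sigma Q)^{-1}Q\sigma U,$$
where $Q\sigma Q$ is inverted on the range of $Q$. Writing $Z:=G^{1/2}U^*\sigma Q\sigma UG^{1/2}$, it follows that
\begin{equation}\label{eqSchur}
K^{-1}G\leq A\leq B\leq KG,\qquad K^{-1}Z\leq B-A\leq KZ.
\end{equation}

\begin{lemma}\label{lemSchur}
Let $\Pi(z):=\Tr F\bigl(S_z^{r/2}\sigma^rS_z^{r/2}\bigr)-\Tr F\bigl((zA)^r\bigr)$. Then $\Pi(z)\geq0$. If $n\in\{2,3\}$, then $\Pi(z)\approx z\,\Sigma(z)$.
\end{lemma}

\begin{proof}
By \eqref{eqSchur} and the min-max principle, $\Tr F((zA)^r)\leq\Tr F((zB)^r)$. The first claim now follows from the second part of Theorem \ref{theoAraki}.

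Let $n\in\{2,3\}$ and $A_t:=A+t(B-A)$. Then
$$\Pi(z)=\Tr F(zB)-\Tr F(zA)=z\int_0^1\Tr\bigl(F'(zA_t)(B-A)\bigr)\,dt,$$
as one sees by finite rank approximation. Since $F'$ is operator monotone, \eqref{eqSchur} gives $K^{-1}F'(zG)\leq F'(zA_t)\leq KF'(zG)$. Using \eqref{eqSchur} again,
$$\Pi(z)\approx z\Tr\bigl(F'(zG)Z\bigr)=z\sum_{p\neq0}\frac{z\,\norm{Q(\sigma f_p)}_{\mathcal H}^2}{|p|^2(|p|^2+z)}=z\sum_{\xi\neq0}|\widehat\sigma(\xi)|^2w(\xi),$$
where
$$w(\xi):=\sum_{p\neq0}\frac{z\,\kappa(p,\xi)}{|p|^2(|p|^2+z)},\qquad\kappa(p,\xi):=\frac{|p|^2|\xi|^2-(p\cdot\xi)^2}{|p|^2|p+\xi|^2},\qquad\kappa(-\xi,\xi):=1.$$
Here $\kappa(p,\xi)$ is the squared sine of the angle between $p$ and $p+\xi$.

It remains to see that $w(\xi)\approx h(L)$ for $L:=\min\{|\xi|,\sqrt z\}$. Since $\kappa\leq\min\{1,4|\xi|^2/|p|^2\}$, we have
$$w(\xi)\lesssim\sum_{p\neq0}|p|^{-2}\min\{1,L^2/|p|^2\}\approx h(L).$$
Conversely, for $|p|\leq L$ we have $|p+\xi|\leq2|\xi|$ and $|p|^2\leq z$, so
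$$w(\xi)\geq\frac18\sum_{0<|p|\leq L}\frac1{|p|^2}\Bigl(1-\frac{(p\cdot\xi)^2}{|p|^2|\xi|^2}\Bigr)=\frac18\Bigl(1-\frac1n\Bigr)h(L).$$
The last equality holds because the sum runs over a set invariant under permutations and sign changes of the coordinates.
\end{proof}

Next we identify the sum of the two deficits with the spectral quantity \eqref{eqE}.

\begin{lemma}\label{lemLattice}
For $z\geq1$ we have $\Xi(\sigma^r,S_z^r)+\Pi(z)=z^r\bigl(E_\gamma(z)+O(1)\bigr)$.
\end{lemma}

\begin{proof}
Let $\Theta(w):=\sum_{p\neq0}F\bigl((w/|p|^2)^r\bigr)$. The left-hand side equals
$$\mean{\Theta(z\sigma)}-\sum_{j\geq1}F\bigl((z/\lambda_j)^r\bigr).$$
Put
$$k_z(\lambda):=-\partial_\lambda F\bigl((z/\lambda)^r\bigr)=\frac{r\,z^{2r}}{\lambda^{r+1}(\lambda^r+z^r)}\leq\frac{r\,z^r}{\lambda^{r+1}}.$$
Since $N=0$ on $(0,1/K)$ and $N\lesssim1$ on $(0,1)$, we have
$$\sum_{j\geq1}F\bigl((z/\lambda_j)^r\bigr)=\int_0^\infty Nk_z\,d\lambda=\int_1^\infty Nk_z\,d\lambda+O(z^r).$$
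So we only need to show that $\mean{\Theta(z\sigma)}=\int_1^\infty Wk_z\,d\lambda+O(z^r)$.

If $n=2$, splitting the sum at $|p|^2=w$ gives $\Theta(w)=\pi w\log w+O(w)$ for $w\geq1/K$. On the other hand, $\int_1^\infty Wk_z\,d\lambda=\pi\mean{\sigma}z\log(1+z)$, and the claim follows.

If $n\geq3$, then $2r=n-1$. The function $\phi(p):=F((w/|p|^2)^r)$ satisfies $\phi(p)\leq w^r|p|^{1-n}$ and $|\nabla^2\phi(p)|\lesssim w^r|p|^{-n-1}$. We compare $\phi(p)$ with the integral of $\phi$ over the unit cube centered at $p\neq0$, where the linear Taylor term integrates to zero. The cube centered at the origin contributes $O(w^r)$. This gives $\Theta(w)=\int_{\R^n}\phi+O(w^r)$. Since $W(\lambda)$ is the mean over $x$ of the volume of $\{p\in\R^n:|p|^2\leq\lambda\sigma(x)\}$, we obtain
$$\mean{\Theta(z\sigma)}=\int_0^\infty Wk_z\,d\lambda+O(z^r).$$
Finally, $\int_0^1Wk_z\,d\lambda\lesssim z^r$ because $r<n/2$.
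\end{proof}

\subsection{Proof of Theorem \ref{theoConductivity}}
\begin{proof}[Proof of Theorem \ref{theoConductivity}]
Take $z=\ell^{-2}$. Both terms on the left-hand side in Lemma \ref{lemLattice} are nonnegative. In particular $E_\gamma(z)\geq-C$.

Let $n\geq3$. For $z\geq z_0$, Lemmas \ref{lemCommutator} and \ref{lemLattice} give
$$z^{n/2}\omega(\gamma,\ell)^2\lesssim z^{(n-1)/2}\bigl(E_\gamma(z)+C\bigr),$$
which is the first statement. For $1\leq z\leq z_0$ it holds after enlarging $C$, because $\omega(\gamma,\ell)\lesssim1$.

Let $n\in\{2,3\}$. By Lemmas \ref{lemCommutator} and \ref{lemSchur}, the left-hand side in Lemma \ref{lemLattice} is comparable to $z\Sigma(z)$. Thus $C^{-1}\Sigma(z)-C\leq E_\gamma(z)\leq C\Sigma(z)+C$. For $|\xi|\geq1$, a direct computation shows that
$$h\bigl(\min\{|\xi|,1/\ell\}\bigr)\approx1+\int_\ell^1\min\{1,t^2|\xi|^2\}\,t^{1-n}\,dt.$$
Multiplying by $|\widehat\sigma(\xi)|^2$, summing and using \eqref{eqPowers}, we get
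$$1+\Sigma(z)\approx1+\int_\ell^1\omega(\gamma,t)^2\,t^{1-n}\,dt,$$
and the second statement follows.
\end{proof}

\section{Compactness and fractal interfaces}\label{secFinal}

\begin{proof}[Proof of Corollary \ref{coroCompact}]
Let $\mathcal F$ be one of the two sets. We claim that $\omega(f,\ell)\to0$ as $\ell\to0$, uniformly for $f\in\mathcal F$. For densities this follows from Theorem \ref{theoMain}, with $\rho_2\in\mathcal F$ fixed.

For conductivities we use \eqref{eqWeyl}, which on $\T^n$ follows from \cite{BS} by Dirichlet--Neumann bracketing on a fundamental cube. It shows that $E_\gamma$ is the same function for all $\gamma\in\mathcal F$, and that $E_\gamma(z)=o(\sqrt z)$ if $n\geq3$ and $E_\gamma(z)=o(\log z)$ if $n=2$. The claim follows from Theorem \ref{theoConductivity}, using for $n=2$ that
$$\omega(\gamma,\ell)^2\log(1/\ell)\leq\int_\ell^1\omega(\gamma,t)^2\,\frac{dt}t.$$

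Since $\sum_{\mu_j\geq\ell^{-2}}|\langle f,\varphi_j\rangle|^2\leq\omega(f,\ell)^2$, the set $\mathcal F$ is totally bounded in $L^2$, as in the Kolmogorov--Riesz theorem. Being bounded in $L^\infty$, it is totally bounded in every $L^p$ with $p<\infty$.

To see that $\mathcal F$ is closed, we check that each $\lambda_j$ is continuous on $\mathcal{M}_K$ for the $L^2$ distance. If $\rho_k\to\rho$, then by the H\"older and Sobolev inequalities the quotients $\int\rho_k|u|^2\big/\int(|\nabla u|^2+\rho_k|u|^2)$ converge uniformly in $u\in H^1\setminus\{0\}$. So their min-max values $(1+\lambda_j)^{-1}$ converge. If $\gamma_k\to\gamma$, then $(U^*\gamma_kU)^{-1}$ converges strongly to $(U^*\gamma U)^{-1}$. Since $G$ is compact, the corresponding operators $A$ converge in norm.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coroBerry}]
Let $s:=(n-d)/2\in(0,1/2)$. If the conclusion fails, then
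$$\bigl(\epsilon_n(N(\lambda)-W(\lambda))\bigr)_+=o(\lambda^{d/2}).$$
In the case of a density, \eqref{eqRemainder} can be written as
$$R_\rho(a)=\frac{(4\pi a)^{n/2}\,\Gamma(m)}{\Gamma(m-n/2)}\left(1+\int_0^\infty\bigl(N(\lambda)-W(\lambda)\bigr)\frac{m\,a\,d\lambda}{(1+a\lambda)^{m+1}}\right).$$
Hence $(\epsilon_nR_\rho(a))_+=o(a^s)$, and Theorem \ref{theoBesov} gives $\omega(\rho,\ell)^2=o(\ell^{n-d})$.

In the case of a conductivity we have $r<d/2<2r$, so \eqref{eqE} gives $(E_\gamma(z))_+=o(z^{d/2-r})$. By Theorem \ref{theoConductivity}, $\omega(\gamma,\ell)^2=o(\ell^{n-d})$.

In both cases the modulus of the coefficient is a positive multiple of $\omega(\mathbf 1_\Omega,\cdot)$, so this contradicts the hypothesis.
\end{proof}

\end{document}
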